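\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,bm,enumerate}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\t}{\top}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\f}{\bm{f}}
\newcommand{\g}{\bm{g}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\Cm}{\bm{C}}
\newcommand{\D}{\bm{D}}
\newcommand{\J}{\bm{J}}
\newcommand{\Pm}{\bm{P}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\Rm}{\bm{R}}
\newcommand{\Sm}{\bm{S}}
\newcommand{\W}{\bm{W}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\Th}{\bm{\Theta}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

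\begin{document}

\title{A Sharp Degree Condition for Threshold\\ Saturation of Coupled Vector Recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial coupling raises the threshold of an iterative system to the
potential threshold of the uncoupled recursion. For $d$-dimensional
recursions, Yedla, Jian, Nguyen, and Pfister proved this when each
position is coupled to $w>dK_{\f,\g}/(2\Delta E)$ consecutive
positions, where $\Delta E$ is the energy gap. This requirement
diverges at the threshold.

We show that $w$ need not depend on $\Delta E$ or on $d$ if the $w$
neighbors are chosen along an expander. Define the gain of a recursion
to be the product of the Lipschitz constants of its two update maps.
For $w\ge3$, couplings of degree $w$ with vanishing rate loss can
saturate the threshold of every vector recursion with gain at most $K$
if and only if $K\le w^2/(4(w-1))$. One sequence of couplings works for
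all of these recursions. The underlying estimate also strengthens the
original theorem for consecutive windows, where its constant is optimal.
\end{abstract}

\section{Introduction}

Spatially-coupled (SC) codes began as the low-density parity-check
(LDPC) convolutional codes of~\cite{FZ99}. Kudekar, Richardson, and
Urbanke~\cite{KRU11} proved that, on the binary erasure channel (BEC),
coupling lifts the threshold of iterative decoding to that of optimal
decoding. This effect, known as \emph{threshold saturation}, has since
been established for general symmetric channels~\cite{KRU13,KYMP14} and
for general scalar recursions~\cite{YJNP14,KRU15}.

For vector recursions, the basic result is~\cite[Thm.~1]{YJNP12}. It
states that the coupled chain has no non-zero fixed point once the
width of the coupling window satisfies
\begin{equation}\label{eq:old}
 w>dK_{\f,\g}/(2\Delta E).
\end{equation}
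Here $d$ is the dimension, $K_{\f,\g}$ depends on derivatives of the
update maps, and the energy gap $\Delta E$ closes at the potential
threshold.

Widths of order $1/\Delta E$ also appear in~\cite{KYMP14,YJNP14}, and
finer estimates for scalar systems are given in~\cite{KRU15}. Recently,
Kasai~\cite{Kas26} treated vector recursions on multidimensional
lattices with a sufficiently wide window. Numerical work has long
suggested that a width of order $\log(1/\Delta E)$ suffices for analytic
maps~\cite{KRU11,YJNP14}, and it shows that non-uniform windows can
help~\cite{SAJ17}. Even a logarithmic width, however, requires each
position to communicate with an unbounded number of others as the
threshold is approached.

In this paper, we separate two roles played by the window width. One is
the \emph{degree}, which is the number of positions coupled to a given
position. The other is the \emph{memory}, which measures how far apart
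they lie. We show that the degree can stay fixed, and we determine
exactly how large it must be. Degree $w\ge3$ suffices for all vector
recursions of gain at most $K$ if and only if
\begin{equation}\label{eq:Kw}
 K\le K_w\triangleq\frac{w^2}{4(w-1)}
\end{equation}
(Theorems~\ref{thm:ach} and~\ref{thm:conv}). In particular, $w\ge4K$ is
enough. Sufficiency is proved by unwrapping the quasi-cyclic
near-Ramanujan graphs of~\cite{JMOPT22}. Necessity holds for arbitrary
coupling graphs and weights.

The memory still grows as the gap closes. For $K<K_w$, memory
$O(1/\Delta E)$ suffices, as in~\eqref{eq:old}. This follows from a
spectral criterion (Theorem~\ref{thm:main}) that includes the chain
of~\cite{YJNP12} as a special case and improves~\eqref{eq:old} there
(Corollary~\ref{cor:window}). We also show that, if all positions must
use the same set of offsets, then the required degree is logarithmic in
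the inverse normalized gap (Theorem~\ref{thm:log}).

\section{Vector Recursions and Their Gain}

This section recalls the setting of~\cite{YJNP12} and introduces the
parameter that determines the required degree.

\subsection{Notation}

Let $\Xc\triangleq[0,1]^d$. Its elements are row vectors, and $\preceq$
is the entrywise order on vectors and matrices. A map on $\Xc$ acts on
a matrix with $d$ columns one row at a time. Gradients and Jacobians
are denoted by primes. For an array $u$ of scalars, $|u|_1$ and $|u|_2$
are the usual $\ell^1$ and $\ell^2$ norms.

\subsection{Single-System Potential}

\begin{definition}[\cite{YJNP12}]\label{def:vas}
Let $\D$ be a positive diagonal matrix and put
$\ip{\x}{\y}\triangleq\x\D\y^\t$. Let $\f:\Xc\times[0,1]\to\Xc$ and
$\g:\Xc\to\Xc$ satisfy $F'=\f\D$ and $G'=\g\D$ for scalar functions
with $F(\bm0;\epsilon)=G(\bm0)=0$. The recursion
$\x^{(\ell+1)}=\f(\g(\x^{(\ell)});\epsilon)$ is a \emph{vector
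admissible system} if
\begin{enumerate}[i)]
\item $\f$ and $\g$ are $C^2$ and non-decreasing in $\x$,
\item $\f(\x;\epsilon)$ is strictly increasing in $\epsilon$ (w.r.t.\
$\preceq$) when $\x\ne\bm0$,
\item $\f(\bm0;\epsilon)=\f(\x;0)=\g(\bm0)=\bm0$.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{YJNP12}]
The \emph{potential} is
\[
 U(\x;\epsilon)\triangleq\ip{\x}{\g(\x)}-G(\x)-F(\g(\x);\epsilon).
\]
Let $\Fc(\epsilon)$ be the set of non-zero fixed points. The
\emph{energy gap} is
$\Delta E(\epsilon)\triangleq\inf_{\x\in\Fc(\epsilon)}U(\x;\epsilon)$,
with $\inf\emptyset=\infty$. The \emph{potential threshold} is
$\epsilon^*\triangleq\sup\{\epsilon\mid\Delta E(\epsilon)\ge0\}$.
\end{definition}

In~\cite{YJNP12}, the hypothesis $\epsilon<\epsilon^*$ is used through
the inequality $\Delta E(\epsilon)>0$, and we work with that inequality
directly. Usually $\epsilon$ is fixed and omitted from the notation.

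\begin{definition}\label{def:gain}
A positive diagonal matrix $\Th$ defines the dual norms
$\norm{\x}^2\triangleq\x\D\Th\x^\t$ and
$\norm{\y}_*^2\triangleq\y\D\Th^{-1}\y^\t$. For $K>0$, the system has
\emph{gain at most $K$} if there is a $\Th$ such that, on $\Xc$,
\begin{align*}
 \norm{\f(\y)-\f(\z)}&\le\sqrt K\,\norm{\y-\z}_*,\\
 \norm{\g(\x)-\g(\z)}_*&\le\sqrt K\,\norm{\x-\z}.
\end{align*}
For this $\Th$, let $\Gamma(\x)\triangleq\norm{\x}^2+\norm{\g(\x)}_*^2$.
Note that $2\ip{\x}{\g(\x)}\le\Gamma(\x)\le\Gamma(\bm1)$.
\end{definition}

\begin{remark}\label{rem:gain}
The matrix $\Th$ makes the gain independent of the units of each
component. If $\f,\g$ have Lipschitz constants $a,b>0$ for some $\Th$,
then replacing $\Th$ by $\sqrt{b/a}\,\Th$ shows that the gain is at
most $ab$. The Jacobians are self-adjoint for $\ip{\cdot}{\cdot}$, so
for $\Th=\bm I$ their norms equal their spectral radii. Hence one can
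take any $K\ge f'_{\max}g'_{\max}$, where $f'_{\max}$ and $g'_{\max}$
are the largest row sums of $\f'$ and $\g'$ on $\Xc$.
\end{remark}

Integrating along a segment shows that, for $\z\preceq\y$,
\begin{equation}\label{eq:mono}
 \ip{\f(\z)}{\y-\z}\le F(\y)-F(\z)\le\ip{\f(\y)}{\y-\z}.
\end{equation}
The same holds for $\g$ and $G$.

\begin{lemma}[cf.~{\cite[Lem.~4]{YJNP12}}]\label{lem:descent}
If $\f(\g(\x))\preceq\x$, then the recursion started at $\x$ decreases
to a fixed point $\x^\infty$ with $U(\x^\infty)\le U(\x)$.
\end{lemma}
\begin{IEEEproof}
Let $\z=\f(\g(\x))$. By~\eqref{eq:mono}, we have
$G(\x)-G(\z)\le\ip{\x-\z}{\g(\x)}$ and
$F(\g(\x))-F(\g(\z))\le\ip{\z}{\g(\x)-\g(\z)}$. Adding these gives
$U(\z)\le U(\x)$. Since $\f(\g(\z))\preceq\z$, one can iterate and pass
to the limit.
\end{IEEEproof}

\section{Coupled Systems of Bounded Degree}\label{sec:ach}

We now allow a general matrix in the coupled recursion
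of~\cite{YJNP12}. The plan is to bound the potential of a stalled state
by the increments of the spatial profile, and then to use expansion to
show that these increments are small.

\begin{definition}
A \emph{coupling matrix} is a non-negative $n_f\times n_g$ matrix $\A$
whose rows sum to $1$ and whose columns sum to at most $1$. Its
\emph{degree} is the largest number of non-zero entries in any row or
column, and its \emph{loss} is $\eta\triangleq1-n_f/n_g$. We say that
$\A$ \emph{succeeds} if $\bm0$ is the only fixed point of
\begin{equation}\label{eq:sc}
 \X^{(\ell+1)}=\A^\t\f(\A\g(\X^{(\ell)})),\qquad \X^{(\ell)}\in\Xc^{n_g}.
\end{equation}
\end{definition}

By monotonicity, success means that~\eqref{eq:sc} converges to $\bm0$
from every initial value. For an LDPC ensemble of design rate $R$, the
coupled design rate is $1-(1-R)/(1-\eta)$.

\begin{definition}
A \emph{pattern} with $N$ \emph{types} and \emph{memory} $m$ is a list
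$\B_0,\dots,\B_{m-1}$ of non-negative $N\times N$ matrices whose sum
$\B$ is doubly stochastic. For $L\ge1$, let $\A_L$ be the
$NL\times N(L+m-1)$ coupling matrix with $\B_s$ in block $(j,j+s)$ for
$0\le j<L$ and zeros elsewhere. Let $\Cm$ be the $Nm\times Nm$ block
circulant matrix with $\B_s$ in block $(j,j+s\bmod m)$. The
\emph{expansion} $\lambda$ is the spectral norm of $\Cm-\J$, where every
entry of $\J$ equals $1/(Nm)$.
\end{definition}

The loss of $\A_L$ is $(m-1)/(L+m-1)$. Its degree is at most that of
$\Cm$, which we call the degree of the pattern. The passage from $\Cm$
to $\A_L$ is the usual unwrapping of a quasi-cyclic
graph~\cite{TSSFC04}. The \emph{consecutive window} of~\cite{YJNP12} is
the pattern with $N=1$, $m=w$, and $\B_s=1/w$. It has $\lambda=0$.

Let $\A_\infty$ be the bi-infinite version of $\A_L$, so that
$[\A_\infty u]_j=\sum_s\B_su_{j+s}$ for $j\in\mathbb Z$. The next lemma
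transfers the expander mixing lemma~\cite{HLW06} from $\Cm$ to
$\A_\infty$.

\begin{lemma}\label{lem:mix}
For non-negative summable arrays $u,v$ on $\mathbb Z\times\{1,\dots,N\}$,
\begin{align}
 |\A_\infty u|_2^2&\le\tfrac{1}{Nm}|u|_1^2+\lambda^2|u|_2^2,\label{eq:mix1}\\
 v^\t\A_\infty u&\le\tfrac{1}{Nm}|u|_1|v|_1+\lambda|u|_2|v|_2.\label{eq:mix2}
\end{align}
The same bounds hold for $\A_\infty^\t$.
\end{lemma}
\begin{IEEEproof}
For each residue $r$ modulo $m$, put
$\tilde u_{r,a}=(\sum_{i\equiv r}u_{i,a}^2)^{1/2}$. Then
$|\tilde u|_2=|u|_2$ and $|\tilde u|_1\le|u|_1$. If $z=\A_\infty u$,
Minkowski's inequality gives $\tilde z\preceq\Cm\tilde u$. Thus
$|z|_2\le|\Cm\tilde u|_2$ and, by Cauchy--Schwarz,
$v^\t z\le\tilde v^\t\Cm\tilde u$. Both bounds now follow from
$\Cm\tilde u=\J\tilde u+(\Cm-\J)\tilde u$, where the two terms are
orthogonal because $\Cm$ is doubly stochastic. The transpose is handled
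in the same way.
\end{IEEEproof}

In Lemmas~\ref{lem:oneside}--\ref{lem:key}, we fix a system of gain at
most $K$ and a pattern with $\lambda^2K<1$. These three lemmas do not
assume $\f(\bm0)=\bm0$, which will matter for Theorem~\ref{thm:ach}. As
in~\cite{KRU11,YJNP12}, the chain is compared with a one-sided system.
Here its boundary is a long ramp, so that the boundary itself creates
no large increment.

\begin{definition}
For an integer $T\ge1$, let
$\chi_j^{T}\triangleq\min\{1,\max\{0,1+j/T\}\}$. The \emph{one-sided
system} for a sequence $\X=(\X_i)_{i\in\mathbb Z}$ in $\Xc^N$ is
\begin{equation}\label{eq:oneside}
\begin{aligned}
 \Q&=\g(\X),& \Y&=\A_\infty\Q,\\
 \Pm_j&=\chi^T_j\f(\Y_j),\quad& \X&=\A_\infty^\t\Pm.
\end{aligned}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:oneside}
There is a fixed point $\x$ of the single system such that
\begin{enumerate}[i)]
\item for every $T$, \eqref{eq:oneside} has a solution that is
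non-decreasing in $i$ and whose rows all tend to $\x$ as $i\to\infty$,
\item for every $L$, all rows of every fixed point of~\eqref{eq:sc}
with $\A=\A_L$ are $\preceq\x$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Iterate~\eqref{eq:oneside} from the all-ones sequence. The iterates
decrease, and each is non-decreasing in $i$. They therefore converge to
a non-decreasing solution $\X^{[T]}$. Since
$\chi^1_j\le\chi^T_j\le\chi^1_{j+T}$, we have
$\X^{[1]}_i\preceq\X^{[T]}_i\preceq\X^{[1]}_{i+T}$. Hence
$\Z=\lim_{i\to\infty}\X^{[T]}_i$ does not depend on $T$. It satisfies
$\Z=\B^\t\f(\B\g(\Z))$.

Consider the variance of the rows of $\Z$ about their mean $\bar\z$,
\[
 V=\frac1N\sum_a\norm{\z_a-\bar\z}^2
  =\frac1{2N^2}\sum_{a,b}\norm{\z_a-\z_b}^2,
\]
and its analogue for $\norm{\cdot}_*$. By the second expression, each
of $\g$ and $\f$ multiplies the variance by at most $K$. On vectors
with $m$ equal blocks, $\Cm$ acts as $\B$ and $\Cm^\t$ acts as $\B^\t$.
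So, by the first expression, each of $\B$ and $\B^\t$ multiplies the
variance by at most $\lambda^2$. Thus $V\le(\lambda^2K)^2V$, and $V=0$.
The common row $\x$ of $\Z$ is a fixed point, which proves i).

Extend a fixed point for $\A_L$ by zeros. One update
of~\eqref{eq:oneside} can only increase it. By induction it lies below
every iterate from the all-ones sequence, which proves ii).
\end{IEEEproof}

For a sequence $\Z$ of $N\times d$ matrices, let $[\Sm\Z]_i=\Z_{i-1}$
and $\dot\Z=\Z-\Sm\Z$. Inner products and squared norms of such
sequences are summed over $i\in\mathbb Z$ and averaged over the $N$
rows. The next lemma is a discrete vector form of the spatial
integration in~\cite{KRU15}. A continuum identity for vectors appears
in~\cite[Lem.~3.1]{Kas26}.

\begin{lemma}\label{lem:area}
The solutions in Lem.~\ref{lem:oneside} satisfy
$U(\x)\le\ip{\dot\Pm}{\A_\infty\dot\Q}$.
\end{lemma}
\begin{IEEEproof}
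All four sequences in~\eqref{eq:oneside} are non-decreasing and vanish
far to the left. The rows of $\X,\Pm$ tend to $\x$, and those of
$\Q,\Y$ tend to $\g(\x)$. Thus every sum below is a convergent sum of
non-negative terms. Telescoping and~\eqref{eq:mono} give
\begin{align*}
 F(\g(\x))&\ge\ip{\f(\Sm\Y)}{\dot\Y}\ge\ip{\Sm\Pm}{\dot\Y}
   =\ip{\Sm\X}{\dot\Q},\\
 G(\x)&\ge\ip{\dot\X}{\Sm\Q},
\end{align*}
where the equality holds because $\Sm$ commutes with $\A_\infty$ and
its transpose. Telescoping the product gives
\[
 \ip{\x}{\g(\x)}=\ip{\Sm\X}{\dot\Q}+\ip{\dot\X}{\Sm\Q}+\ip{\dot\X}{\dot\Q}.
\]
Hence $U(\x)\le\ip{\dot\X}{\dot\Q}=\ip{\dot\Pm}{\A_\infty\dot\Q}$.
\end{IEEEproof}

\begin{lemma}\label{lem:key}
The fixed point in Lem.~\ref{lem:oneside} satisfies $mU(\x)\le H(\x)$,
where
\[
 H(\x)\triangleq\ip{\x}{\g(\x)}+\frac{\lambda K}{2(1-\lambda^2K)}\,\Gamma(\x).
\]
\end{lemma}
\begin{IEEEproof}
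The $k$-th columns of $\dot\Pm$ and $\dot\Q$ are non-negative arrays
with $\ell^1$ norms $Nx_k$ and $Ng_k(\x)$. Apply Lem.~\ref{lem:mix} to
each column and sum with the diagonal weights. From~\eqref{eq:mix1},
\begin{align*}
 \norm{\dot\X}^2&\le\tfrac1m\norm{\x}^2+\lambda^2\norm{\dot\Pm}^2,\\
 \norm{\dot\Y}_*^2&\le\tfrac1m\norm{\g(\x)}_*^2+\lambda^2\norm{\dot\Q}_*^2.
\end{align*}
From~\eqref{eq:mix2}, Cauchy--Schwarz, and Lem.~\ref{lem:area},
\begin{equation}\label{eq:Ubound}
 U(\x)\le\tfrac1m\ip{\x}{\g(\x)}+\lambda\norm{\dot\Pm}\,\norm{\dot\Q}_*.
\end{equation}
The gain bound gives $\norm{\dot\Q}_*^2\le K\norm{\dot\X}^2$. Also,
\[
 \dot\Pm_j=\chi^T_{j-1}\big(\f(\Y_j)-\f(\Y_{j-1})\big)+\dot\chi^T_j\f(\Y_j).
\]
The rows of $\f(\Y_j)$ are $\preceq\x$, and $\sum_j(\dot\chi^T_j)^2=1/T$.
Therefore $\norm{\dot\Pm}\le\sqrt K\norm{\dot\Y}_*+\norm{\x}/\sqrt T$.
Since $\norm{\dot\Y}_*\le\norm{\g(\x)}_*$, the sum
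$\Sigma=\norm{\dot\Pm}^2+\norm{\dot\Q}_*^2$ satisfies
\[
 \Sigma\le K\Gamma(\x)/m+\lambda^2K\,\Sigma+O(T^{-1/2}).
\]
Solve for $\Sigma$, use $\norm{\dot\Pm}\norm{\dot\Q}_*\le\Sigma/2$
in~\eqref{eq:Ubound}, and let $T\to\infty$. The point $\x$ does not
depend on $T$, so the claim follows.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Consider a vector admissible system of gain at most $K$ and a pattern
with $\lambda^2K<1$. If $mU(\x)>H(\x)$ for all $\x\in\Fc$, then $\A_L$
succeeds for every $L$. In particular, this holds if $\Delta E>0$ and
\begin{equation}\label{eq:memory}
 m>\frac{\Gamma(\bm1)}{2\Delta E}\left(1+\frac{\lambda K}{1-\lambda^2K}\right).
\end{equation}
\end{theorem}
\begin{IEEEproof}
By Lem.~\ref{lem:key}, the fixed point in Lem.~\ref{lem:oneside} is not
in $\Fc$. So it equals $\bm0$, and Lem.~\ref{lem:oneside}~ii) applies.
\end{IEEEproof}

\begin{corollary}\label{cor:window}
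Let $\Delta E>0$. The consecutive window of width $w$ succeeds for
every $L$ under either of the conditions
\begin{enumerate}[i)]
\item $wU(\x)>\ip{\x}{\g(\x)}$ for all $\x\in\Fc$,
\item $w>\sqrt{M/(12\Delta E)}$, where
\[
 M\triangleq\sum\nolimits_{a,b,c}\big(\sup|\partial_{abc}F|+\sup|\partial_{abc}G|\big).
\]
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Part i) is the case $\lambda=0$. For ii), repeat the proof of
Lem.~\ref{lem:area} with the trapezoidal rule in place
of~\eqref{eq:mono}. The entries of $\dot\X$ and $\dot\Y$ lie in
$[0,1/w]$, and each column sums to at most $1$. So the quadrature
errors total at most $M/(12w^2)$. Up to this error, $F(\g(\x))+G(\x)$
is at least
\[
 \tfrac12\ip{\X+\Sm\X}{\dot\Q}+\tfrac12\ip{\dot\X}{\Q+\Sm\Q}=\ip{\x}{\g(\x)}.
\]
Hence $U(\x)\le M/(12w^2)<\Delta E$, and $\x=\bm0$.
\end{IEEEproof}

\begin{remark}
For $d=1$, estimates of both kinds go back to~\cite{KRU15}. Condition
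i) involves no derivatives and no factor of $d$, and it is weaker
than~\eqref{eq:old}. Indeed, if $\Fc\ne\emptyset$, then $\f\circ\g$ is
not a contraction and $f'_{\max}g'_{\max}\ge1$. The constant
of~\cite{YJNP12} then obeys
\begin{align*}
 dK_{\f,\g}&\ge d\norm{\D}_\infty\big(g'_{\max}+2(g'_{\max})^2f'_{\max}\big)\\
 &\ge3d\norm{\D}_\infty g'_{\max}\ge3\ip{\x}{\g(\x)}.
\end{align*}
\end{remark}

\begin{remark}
For every $w\ge2$, the right side of i) cannot be multiplied by any
constant below $1$. Take $d=1$, $\D=1$, and $f(y;\epsilon)=\epsilon y^k$.
Let $g$ rise smoothly from $0$ to $1$ on $[(1-\delta)/w,1/w]$. At
$\epsilon=1$, every fixed point satisfies
\[
 U(x)=\int_0^x\!ug'(u)\,\mathrm du-\frac{xg(x)}{k+1}
 \ge\Big(\frac{1-\delta}{w}-\frac1{k+1}\Big)xg(x).
\]
Yet $\A_L^\t\bm1$ is a non-zero fixed point of~\eqref{eq:sc}, however
small $\delta$ and however large $k$ may be.
\end{remark}

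Bounded degree requires sparse patterns with small $\lambda$. These are
supplied by a theorem of Jeronimo, Mittal, O'Donnell, Paredes, and
Tulsiani, stated here for cyclic groups.

\begin{lemma}[{\cite[Thm.~1.1]{JMOPT22}}]\label{lem:lift}
Fix $w\ge3$ and $\xi\in(0,1)$. There is a $\beta>0$ such that, for all
large $n$ and all $m\le\exp(n^\beta)$, one can construct a $w$-regular
$\mathbb Z_m$-lift of a graph on $\Theta(n)$ vertices in which all
adjacency eigenvalues but one have modulus at most $2\sqrt{w-1}+\xi$.
\end{lemma}

The adjacency matrix of a $\mathbb Z_m$-lift is block circulant.
Dividing it by $w$ gives, for every $m$, a pattern of degree at most
$w$ with $\lambda\le K_w^{-1/2}+\xi/w$. If $K<K_w$, one can fix $\xi$ so
that $\lambda^2K<1$. Then~\eqref{eq:memory} holds with
$m=O(1/\Delta E)$, and the number of types is polynomial in $\log m$.
The next theorem also covers the endpoint $K=K_w$.

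\begin{theorem}\label{thm:ach}
For each $w\ge3$, there is a sequence of coupling matrices
$\A^{(\nu)}$, of degree at most $w$ and with loss tending to $0$, that
has the following property. For every vector admissible system, in any
dimension, and every $\epsilon$ at which $\Delta E>0$ and the gain is
at most $K_w$, the matrix $\A^{(\nu)}$ succeeds for all large $\nu$.
\end{theorem}
\begin{IEEEproof}
For $\nu\ge2$, use Lem.~\ref{lem:lift} with $m=\nu$ and $\xi=1/\nu$,
and take $L=\nu^2$. The loss is at most $1/\nu$.

Given the system, let $\Delta=\min\{1,\Delta E\}$ and choose
$\kappa\in(0,1)$ with $\kappa\Tr\D\le\Delta/2$. Define
\[
 \hat\f=(1-\kappa)\f+\kappa\bm1,\quad
 \hat F(\y)=(1-\kappa)F(\y)+\kappa\ip{\bm1}{\y}.
\]
Then $\f\preceq\hat\f\preceq\bm1$. Since $F\ge0$, the potential
$\hat U$ of $(\hat\f,\g)$ satisfies $U\le\hat U+\Delta/2$. By
Rem.~\ref{rem:gain}, this pair has gain at most $\hat K=(1-\kappa)K_w$.
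For large $\nu$ we have $\lambda^2\hat K\le1-\kappa/2$. So
Lemmas~\ref{lem:oneside} and~\ref{lem:key} give a fixed point $\hat\x$
of $(\hat\f,\g)$ with $\hat U(\hat\x)\le O(1/\nu)$. Thus
$U(\hat\x)<\Delta$ for large $\nu$.

Since $\f(\g(\hat\x))\preceq\hat\x$, Lem.~\ref{lem:descent} shows that
the original recursion decreases from $\hat\x$ to a fixed point with
potential below $\Delta$. That fixed point must be $\bm0$.

Now let $\X$ be a fixed point of~\eqref{eq:sc}. Under the coupled
recursion for $\hat\f$, it increases to a fixed point. So its rows are
$\preceq\hat\x$ by Lem.~\ref{lem:oneside}~ii). Finally, if all rows of
$\X$ are $\preceq\z$, then~\eqref{eq:sc} shows that they are
$\preceq\f(\g(\z))$. Iterating from $\z=\hat\x$ gives $\X=\bm0$.
\end{IEEEproof}

\section{A Matching Converse}

In this section, we show that~\eqref{eq:Kw} cannot be improved. The
idea is to use the components of the vector as a relay that carries a
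signal through $2n$ coupling steps. On any graph of degree $w$, a
fraction of roughly $K_w^{-n}$ or more of the signal returns to its
source. A gain of $K$ amplifies it by $K^n$. For $K>K_w$, this feedback
is strong enough to stall the recursion.

\subsection{The Relay System}

\begin{definition}
Fix $K>1$ and an integer $n$ with $\sigma\triangleq K^{-n}\le\frac14$.
Let $\gamma:[0,1]\to[0,1]$ be smooth with $\gamma(0)=0$, $\gamma(1)=1$,
and $0\le\gamma'\le1/\sigma$. Let $\gamma'$ be symmetric about
$\frac12$ and supported on $[\frac12-\sigma,\frac12+\sigma]$. The
\emph{relay system} has $d=n$, $\D=\bm I$, and
\begin{align*}
 \f(\y;\epsilon)&=\epsilon\,[y_n,y_{n-1},\dots,y_1],\\
 \g(\x)&=[\gamma(x_1),x_n,x_{n-1},\dots,x_2].
\end{align*}
We also put $\epsilon_0\triangleq(1+\sigma)^{-1/n}$.
\end{definition}

\begin{lemma}\label{lem:relay}
The relay system is vector admissible. For every $\epsilon$, it has
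gain at most $K$, with $\Gamma(\bm1)\le2nK^n$, and
$\Delta E(\epsilon)\ge(1-\epsilon^n)/32$. In particular, $\epsilon^*=1$
and $\Delta E(\epsilon_0)\ge\sigma/40$.
\end{lemma}
\begin{IEEEproof}
Def.~\ref{def:vas} holds with
$F=\frac\epsilon2\sum_{k=1}^ny_ky_{n+1-k}$ and
$G=\int_0^{x_1}\gamma+\frac12\sum_{k=2}^nx_kx_{n+2-k}$. Let $\Th$ have
entries $\theta_k=K^{n+3/2-2k}\in[K^{-n},K^n]$. The gain bound follows
from the identities
\[
 \theta_k=\frac{K}{\theta_{n+1-k}},\quad
 \frac{\sigma^{-2}}{\theta_1}=K\theta_1,\quad
 \frac1{\theta_k}=K\theta_{n+2-k},
\]
the last of which is used for $k\ge2$. Also,
$\Gamma(\bm1)=\sum_k(\theta_k+\theta_k^{-1})\le2nK^n$.

Let $\x$ be a fixed point and put $t=\gamma(x_1)$. Then
$g_k(\x)=\epsilon^{k-1}t$ and $x_k=\epsilon^{n+1-k}t$. Substitution and
integration by parts give
\[
 U(\x)=\frac{\epsilon^nt^2}2-\int_0^{x_1}\!\gamma
 =\int_0^{x_1}\!u\gamma'(u)\,\mathrm du-\frac{\epsilon^nt^2}2.
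\]
The integral of $(u-\frac12)\gamma'(u)$ over $[0,x_1]$ is at least
$-\sigma t$. Its integral over $[0,1]$ is zero, so the former is also
at least $-\sigma(1-t)$. Hence
\[
 \int_0^{x_1}u\gamma'(u)\,\mathrm du\ge\tfrac t2-\tfrac14\min\{t,1-t\}\ge\tfrac{t^2}2.
\]
If $\x\ne\bm0$, then $t>0$, and so $t\ge x_1>\frac14$. The bound on
$\Delta E$ follows.
\end{IEEEproof}

For a coupling matrix $\A$, define $\Rm\triangleq(\A^\t\A)^n$ and
$r\triangleq\Tr(\Rm)/n_g$. In the next two proofs, vectors indexed by
positions are column vectors.

\begin{lemma}\label{lem:core}
Suppose that $r>4\sigma+n\eta$. Then, for the relay system at
$\epsilon_0$, the recursion~\eqref{eq:sc} has a fixed point in which a
fraction at least $(r-4\sigma-n\eta)/2$ of the rows have first entry
above $\frac12$.
\end{lemma}
\begin{IEEEproof}
The matrix $\Rm$ is symmetric and non-negative, with row sums at most
$1$. We have $\bm1^\t\A^\t\A\bm1=(1-\eta)n_g$. So Jensen's inequality,
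applied to the spectral decomposition of $\A^\t\A$, gives
$\bm1^\t\Rm\bm1\ge(1-\eta)^nn_g\ge(1-n\eta)n_g$.

We use the standard peeling argument for cores of graphs. Let
$\tau=(\frac12+\sigma)(1+\sigma)\le\frac12+2\sigma$. Start with the set
$I$ of all indices. While some $i\in I$ has
$\sum_{j\in I}R_{ij}<\tau$, delete it. Each deletion lowers
\[
 \tfrac12\Big(\sum\nolimits_{i,j\in I}R_{ij}+\sum\nolimits_{i\in I}R_{ii}\Big)
\]
by less than $\tau$. This quantity is initially at least
$\frac12(1-n\eta+r)n_g$ and is always at most $|I|$. So the final set
satisfies $|I|\ge\frac12(r-4\sigma-n\eta)n_g$.

On $I$, the vector $\epsilon_0^n\Rm\bm1_I$ is at least
$\frac12+\sigma$. Thus $\bm1_I\preceq\gamma(\epsilon_0^n\Rm\bm1_I)$,
and monotone iteration yields $\bm t\succeq\bm1_I$ with
$\bm t=\gamma(\epsilon_0^n\Rm\bm t)$. Let the $k$-th column of $\X$ be
$(\epsilon_0\A^\t\A)^{n+1-k}\bm t$. The $k$-th column of $\g(\X)$ is
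then $(\epsilon_0\A^\t\A)^{k-1}\bm t$, so $\X$ is a fixed point
of~\eqref{eq:sc}. Its first column exceeds $\frac12$ on $I$.
\end{IEEEproof}

\subsection{Arbitrary Couplings}

The next lemma is a trace form of the Alon--Boppana bound~\cite{Nil91}.
Its proof uses the known method of test vectors on the universal
cover~\cite{Hoo05,PS23}.

\begin{lemma}\label{lem:ab}
If $\A$ has degree at most $w$, where $w\ge3$, then for every integer
$h\ge1$,
\[
 r\ge w^{-h}\big[(1-\tfrac1h)(1-\eta)\big]^{2n}K_w^{-n}.
\]
\end{lemma}
\begin{IEEEproof}
Add zero rows to make $\A$ square, and view it as a weighted bipartite
graph. Add edges of weight zero to obtain a $w$-regular bipartite
multigraph, with weighted adjacency matrix $\W$. The mean edge weight
is $(1-\eta)/w$, and the mean diagonal entry of $\W^{2n}$ is $r$.

Choose a directed edge $e_0$ uniformly. Form the tree whose vertices at
depth $k<h$ are the $(w-1)^k$ non-backtracking walks $(e_0,\dots,e_k)$.
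For $k\ge1$, join such a walk to its parent with the weight of $e_k$.
Let $\W_0$ be the weighted adjacency matrix of this tree. Every
directed edge has $w-1$ successors and $w-1$ predecessors. Hence $e_k$
is uniform for a uniformly chosen vertex at depth $k$.

Let the unit vector $\psi$ equal $h^{-1/2}(w-1)^{-k/2}$ at depth $k$.
Summing over the $h-1$ levels of edges gives
\[
 \mathbb E[\psi^\t\W_0\psi]=(1-\tfrac1h)\,2\sqrt{w-1}\,\frac{1-\eta}{w}.
\]
Send each tree vertex to the head of its last edge. This map preserves
weights and is injective on the edges at each vertex. It therefore maps
the closed walks at a tree vertex injectively to closed walks at its
image. The tree has at most $w^h$ vertices, so
$\mathbb E[\Tr\W_0^{2n}]\le w^hr$. Since
$\Tr\W_0^{2n}\ge(\psi^\t\W_0\psi)^{2n}$, Jensen's inequality completes
the proof.
\end{IEEEproof}

\begin{theorem}\label{thm:conv}
Let $w\ge3$ and $K>K_w$. There are a vector admissible system of gain
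at most $K$, a parameter $\epsilon_0<\epsilon^*$ with
$\Delta E(\epsilon_0)>0$, and an $\eta_0>0$ such that no coupling
matrix of degree at most $w$ and loss at most $\eta_0$ succeeds at
$\epsilon_0$. In fact, each has a fixed point in which a fraction at
least $\eta_0$ of the rows have first entry above $\frac12$.
\end{theorem}
\begin{IEEEproof}
Note that $K>K_w>1$. Choose $h$ with $(1-\frac1h)^4K>K_w$. Then choose
$n$ so large that $\sigma=K^{-n}\le\frac14$ and
$w^{-h}(1-\frac1h)^{4n}K_w^{-n}\ge7\sigma$. Take the relay system and
$\eta_0=\min\{1/h,\sigma/n\}$. For $\eta\le\eta_0$, Lem.~\ref{lem:ab}
gives $r\ge7\sigma$, so $(r-4\sigma-n\eta)/2\ge\sigma\ge\eta_0$. Now
apply Lemmas~\ref{lem:relay} and~\ref{lem:core}.
\end{IEEEproof}

\subsection{Patterns with One Type}

A pattern with $N=1$ is a window whose taps need not be consecutive.
Such windows already improve exponentially on~\eqref{eq:old}, but they
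cannot replace the patterns in Theorem~\ref{thm:ach}.

\begin{theorem}\label{thm:log}
Fix $K>1$.
\begin{enumerate}[i)]
\item For every $m$, there is a one-type pattern of memory $m$ and
degree at most $\lceil8K\ln(4m)\rceil$ that succeeds, for all $L$, on
every system with gain at most $K$ and
$\Delta E/\Gamma(\bm1)>(1+\sqrt{2K})/(2m)$.
\item There is a $c=c(K)$ such that, for every $w$, some system with
gain at most $K$ and $\Delta E/\Gamma(\bm1)\ge e^{-cw}$ makes every
one-type pattern of degree at most $w$ fail for all large $L$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For i), we follow~\cite{AR94}. Draw $w=\lceil8K\ln(4m)\rceil$
independent uniform offsets $s_k\in\{0,\dots,m-1\}$ and give each
weight $1/w$. Then $\lambda$ is the largest modulus of
$\frac1w\sum_ke^{2\pi\mathrm ijs_k/m}$ over $0<j<m$. Hoeffding's
inequality for the real and imaginary parts gives
\[
 \Pr[\lambda^2K>\tfrac12]\le4(m-1)e^{-w/(8K)}<1.
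\]
When $\lambda^2K\le\frac12$, we have
$\lambda K/(1-\lambda^2K)\le\sqrt{2K}$, so~\eqref{eq:memory} holds.

For ii), choose an integer $b\ge1$ with $K^b\ge5e(b+1)$. Take the relay
system with $n=bw$ at $\epsilon_0$. By Lem.~\ref{lem:relay},
$\Gamma(\bm1)/\Delta E\le80nK^{2n}\le e^{cw}$ for a suitable $c$. For
$N=1$, $\A_\infty$ commutes with its transpose. So, apart from $O(nm)$
indices near the ends of the chain, $R_{ii}$ is the squared $\ell^2$
norm of a column of $\A_\infty^n$. This column is a probability vector
whose support has size at most
\[
 \tbinom{n+w}{w}\le(e(b+1))^w\le K^n/5.
\]
Hence $R_{ii}\ge5\sigma$ at these indices. As $L\to\infty$, we get
$\liminf r\ge5\sigma$ and $\eta\to0$, so Lem.~\ref{lem:core} applies.
\end{IEEEproof}

\section{Applications}

We return to the three examples of~\cite{YJNP12}, where the functions
$F$, $G$ and the matrix $\D$ are computed. Section~\ref{sec:ach} works
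at a fixed $\epsilon$ and uses no condition on how $\f$ varies with
$\epsilon$. Thus it only remains to bound the gain by
Rem.~\ref{rem:gain}. We assume that bit degrees lie between $2$ and
$d_v$, and check degrees between $2$ and $d_c$.

\subsection{Slepian--Wolf and Multiple-Access Problems with Erasures}

In both problems $d=2$ and $f_1(\y)=\phi(u(y_2))\,v(y_1)$, with a
similar formula for $f_2$. Here $\phi$ is affine, with values and slope
in $[0,1]$, while $u$ and $v$ are degree polynomials of degree at most
$d_v$ and $d_v-1$. Hence $f'_{\max}\le2d_v-1$. The check update has
$g'_{\max}\le d_c-1$. By Theorem~\ref{thm:ach}, degree
$w=4(2d_v-1)(d_c-1)$ gives threshold saturation. The same couplings
serve for all erasure rates and source correlations with $\Delta E>0$.

\subsection{Protograph Codes on the BEC}

Each component of $\f$ is an erasure probability times a monomial of
degree at most $d_v-1$. Each component of $\bm1-\g$ is a product of at
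most $d_c-1$ factors $1-x_k$. So $w=4(d_v-1)(d_c-1)$ suffices, however
large the protograph is. For the $(3,6)$-regular ensemble, the gain is
at most $10\epsilon$, which is below $K_{19}=361/72$ for
$\epsilon\le\frac12$. Couplings of degree $19$ therefore succeed
arbitrarily close to $\epsilon^*\approx0.488$.

\section{Conclusions}

Threshold saturation for vector recursions does not require a growing
coupling degree. Over the class of admissible systems with gain at most
$K$, a degree $w\ge3$ is sufficient exactly when $4(w-1)K\le w^2$. The
same argument sharpens the known width bound for consecutive windows.
The systems used in the converse have a dimension that grows as $K$
decreases to $K_w$, and we have not determined the critical gain for a
prescribed dimension.

\begin{thebibliography}{10}

\bibitem{FZ99}
A.~J. Felstr\"om and K.~S. Zigangirov, ``Time-varying periodic
convolutional codes with low-density parity-check matrix,'' \emph{IEEE
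Trans. Inform. Theory}, vol.~45, no.~6, pp.~2181--2191, 1999.

\bibitem{KRU11}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Threshold saturation via
spatial coupling: Why convolutional LDPC ensembles perform so well over
the BEC,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, no.~2,
pp.~803--834, 2011.

\bibitem{KRU13}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Spatially coupled
ensembles universally achieve capacity under belief propagation,''
\emph{IEEE Trans. Inform. Theory}, vol.~59, no.~12, 2013.

\bibitem{KYMP14}
S.~Kumar, A.~J. Young, N.~Macris, and H.~D. Pfister, ``Threshold
saturation for spatially coupled LDPC and LDGM codes on BMS channels,''
\emph{IEEE Trans. Inform. Theory}, vol.~60, no.~12, 2014.

\bibitem{YJNP14}
A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof
of Maxwell saturation for coupled scalar recursions,'' \emph{IEEE
Trans. Inform. Theory}, vol.~60, no.~11, 2014. arXiv:1309.7910.

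\bibitem{KRU15}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Wave-like solutions of
general one-dimensional spatially coupled systems,'' \emph{IEEE Trans.
Inform. Theory}, vol.~61, no.~8, 2015. arXiv:1208.5273.

\bibitem{YJNP12}
A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof
of threshold saturation for coupled vector recursions,'' in \emph{Proc.
IEEE Inform. Theory Workshop}, 2012. arXiv:1208.4080.

\bibitem{Kas26}
K.~Kasai, ``Threshold saturation from a bounded region in
multidimensional spatially coupled codes over the BEC,''
arXiv:2609.24568, 2026.

\bibitem{SAJ17}
L.~Schmalen, V.~Aref, and F.~Jardel, ``Non-uniformly coupled LDPC
codes: Better thresholds, smaller rate-loss, and less complexity,''
arXiv:1701.07629, 2017.

\bibitem{JMOPT22}
F.~G. Jeronimo, T.~Mittal, R.~O'Donnell, P.~Paredes, and M.~Tulsiani,
``Explicit abelian lifts and quantum LDPC codes,'' in \emph{Proc.
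Innovations in Theoretical Computer Science}, 2022. arXiv:2112.01647.

\bibitem{TSSFC04}
R.~M. Tanner, D.~Sridhara, A.~Sridharan, T.~E. Fuja, and D.~J.
Costello, ``LDPC block and convolutional codes based on circulant
matrices,'' \emph{IEEE Trans. Inform. Theory}, vol.~50, no.~12, 2004.

\bibitem{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson, ``Expander graphs and their
applications,'' \emph{Bull. Amer. Math. Soc.}, vol.~43, pp.~439--561,
2006.

\bibitem{Nil91}
A.~Nilli, ``On the second eigenvalue of a graph,'' \emph{Discrete
Math.}, vol.~91, pp.~207--210, 1991.

\bibitem{Hoo05}
S.~Hoory, ``A lower bound on the spectral radius of the universal cover
of a graph,'' \emph{J. Combin. Theory Ser. B}, vol.~93, pp.~33--43,
2005.

\bibitem{PS23}
A.~Polyanskii and R.~Sadykov, ``Alon--Boppana-type bounds for weighted
graphs,'' arXiv:2305.07560, 2023.

\bibitem{AR94}
N.~Alon and Y.~Roichman, ``Random Cayley graphs and expanders,''
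\emph{Random Structures Algorithms}, vol.~5, pp.~271--284, 1994.

\end{thebibliography}

\end{document}
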